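\documentclass[11pt,a4paper]{article}

\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist{itemsep=2pt,topsep=4pt}

\newcommand{\Pow}{\operatorname{Pow}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\boxi}{\operatorname{box}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ang}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Boxicity Formula for Power Graphs\\ of Finite Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{boxicity} of a graph is the least dimension in which it is an
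intersection graph of axis-parallel boxes. The \emph{power graph} of a group
joins two distinct elements whenever one of them lies in the subgroup
generated by the other.

Chandran, Ghosh and Sahoo (arXiv:2611.06816) computed the boxicity of the
power graph of every finite nilpotent group. Their proof relies on the Van
Kampen obstruction, on Tancer's nonrepresentability theorem, and on the
classification of $p$-groups with a cyclic maximal subgroup. We give a short
proof of the full theorem that needs none of these. The lower bounds, cyclic
and noncyclic, come from a single labelling of signed sets, to which we apply
Tucker's combinatorial lemma. The delicate upper bound comes from one formula
for intervals, and the group theory from one identity for powers. A proof of
Tucker's lemma is included, so that only textbook facts about finite groups
are assumed.
\end{abstract}

\section{Introduction}

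Graphs, posets and groups are finite throughout. A \emph{box} in $\R^d$ is a
product of $d$ nonempty closed intervals.

\begin{definition}
The \emph{boxicity} $\boxi(\Gamma)$ of a simple graph $\Gamma$ is the least
$d\ge0$ for which boxes in $\R^d$ can be attached to the vertices so that
two distinct vertices are adjacent exactly when their boxes meet.
\end{definition}

As $\R^0$ is a point, boxicity $0$ characterises the complete graphs. The
parameter goes back to Roberts~\cite{Roberts}. The \emph{power graph}
$\Pow(G)$ of a group $G$, due to Chakrabarty, Ghosh and Sen~\cite{CGS09}, has
an edge between distinct $x,y\in G$ when $x\in\ang y$ or $y\in\ang x$.

Chandran and Ghosh~\cite{CG} bounded $\boxi(\Pow(\Z_n))$ from both sides and
asked for its exact value. Chandran, Ghosh and Sahoo~\cite{CGS} showed that
the upper bound of~\cite{CG} is the truth, and went on to settle all nilpotent
groups. Their lower bound passes through nerves, barycentric subdivisions and
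a theorem of Tancer~\cite{Tancer}. They also give an elementary argument for
cyclic groups, but for the general theorem we know of no proof other than the
topological one.

\subsection{Our Results}

We give a simpler proof of the two main results of~\cite{CGS}. The statements
below are theirs.

\subsubsection{Cyclic groups}

\begin{theorem}[\cite{CGS}]\label{thm:cyclic}
If $n=\prod_p p^{e_p}>1$ is the prime factorisation of $n$, then
$\boxi(\Pow(\Z_n))=\sum_p e_p-\max_p e_p$.
\end{theorem}

\subsubsection{Nilpotent groups}

A nilpotent group $G$ is the direct product of its Sylow subgroups $S_p$,
where $p$ runs over the primes dividing $|G|$. Write $p^{e_p}$ for the
exponent of $S_p$, and let $t(G)$ count the odd $p$ for which $S_p$ is
noncyclic.

\begin{definition}
For a $p$-group $S$, let $h_3(S)$ be the largest $k$ such that some cyclic
subgroup of order $p^k$ lies in three cyclic subgroups that are pairwise
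incomparable under inclusion. Put $h_3(S)=-\infty$ if there is no such $k$.
\end{definition}

\begin{theorem}[\cite{CGS}]\label{thm:main}
Let $G$ be a finite nilpotent group of exponent $n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|G|$ is odd or $S_2$ is cyclic, then
$\boxi(\Pow(G))=\boxi(\Pow(\Z_n))+t(G)$.
\item If $S_2$ is noncyclic and $G\ne S_2$, put $a=e_2$,
$m=\max_{p\ne2}e_p$ and $q=\min\{a,m\}$. Then
\[
\boxi(\Pow(G))=\boxi(\Pow(\Z_n))+t(G)+
\begin{cases}1,&h_3(S_2)\ge q-1,\\ 0,&h_3(S_2)\le q-2.\end{cases}
\]
\item Every noncyclic $p$-group has a power graph of boxicity $1$.
\end{enumerate}
\end{theorem}

\noindent\textit{Overview of the methods used:}
As in~\cite{CGS}, we work in the poset of cyclic subgroups, a product of
rooted trees, and the intermediate statements are essentially those
of~\cite{CGS}. The proofs are simplified in three places.

The main change is the lower bound (Lemma~\ref{lem:lower}). A box
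representation labels each incomparable pair by a coordinate that separates
it, with a sign recording which element lies on the left. Together with two
further kinds of label, this satisfies the hypotheses of Tucker's lemma, and
counting the labels gives the exact bound. This one step replaces the Van
Kampen obstruction, Tancer's theorem, the Helly property, the separate study
of products of stars and of Boolean lattices, and the decomposition into
graph joins. Next, a single interval formula (Lemma~\ref{lem:thin}) replaces
the two base cases and two induction steps of the sharper upper bound.
Finally, both facts about $p$-groups follow in a few lines from
identity~\eqref{eq:power}, with no classification theorem.

The use of Tucker's lemma is modelled on Matou\v sek's proof of Kneser's
conjecture~\cite{MatKneser}. Spending one label on each triple of
incomparable nodes is the idea behind Sarkaria's colouring/embedding theorem;
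see~\cite[Chapter~5]{MatBook}. The levels in our labelling correspond to the
layers of~\cite{CG,CGS}. Other borrowings are noted where they occur.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:tool}
states Tucker's lemma. Section~\ref{sec:posets} bounds the boxicity of
products of trees, and Section~\ref{sec:groups} deduces the two theorems.
Appendix~\ref{app:tucker} recalls the parity proof of Tucker's lemma.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology for Posets}

We write $[k]=\{1,\dots,k\}$, and $C_e$ for the chain $0<1<\dots<e$. Products
of posets are ordered coordinatewise. A \emph{rooted tree} is a poset with a
least element $\rho$, the \emph{root}, in which the elements below any given
node form a chain. The \emph{depth} of a node is the number of nodes strictly
below it, the \emph{height} of the tree is the largest depth, and the
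\emph{children} of a node are the nodes that cover it. For a rooted tree $T$,
let $h_3(T)$ be the largest depth of a node lying below three pairwise
incomparable nodes, or $-\infty$ if there is no such node.

\subsection{Facts from Group Theory}

Let $\C(G)$ be the set of cyclic subgroups of $G$, ordered by inclusion. We
use that the subgroups of a cyclic $p$-group form a chain, and that a proper
subgroup of a $p$-group is properly contained in its
normaliser~\cite[Section~6.1]{DF}. If $yxy^{-1}=x^\alpha$, then moving each
$y$ to the right gives
\begin{equation}\label{eq:power}
 (x^iy)^k=x^{\,i(1+\alpha+\dots+\alpha^{k-1})}\,y^k
 \qquad(i\in\Z,\ k\ge1).
\end{equation}

\subsection{Boxicity of Posets}

The comparability graph $\Comp(P)$ of a poset $P$ joins distinct comparable
elements. We abbreviate $\boxi(\Comp(P))$ to $\boxi(P)$.

An \emph{interval model} of $P$ assigns a nonempty closed interval to each
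element so that comparable elements get intersecting intervals. It
\emph{separates} two elements if their intervals are disjoint. Looking at one
coordinate at a time, we see that $\boxi(P)\le d$ if and only if $P$ has $d$
interval models such that each incomparable pair is separated by at least one
of them. Unbounded intervals are harmless, since a finite family can be
truncated without changing which pairs meet. An interval model of $Q$ pulls
back along an order-preserving map $P\to Q$ to an interval model of $P$.

\section{The Combinatorial Tool}\label{sec:tool}

A \emph{signed subset} of a finite set $X$ is a pair $(A,B)$ of disjoint
subsets of $X$, not both empty. We write $(A,B)\preceq(A',B')$ if
$A\subseteq A'$ and $B\subseteq B'$. The following is the octahedral form of
Tucker's lemma~\cite{Tucker,MatKneser}. It is proved in
Appendix~\ref{app:tucker}.

\begin{lemma}[Tucker]\label{lem:tucker}
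Let $X$ and $\Lambda$ be finite sets. Suppose that each signed subset of $X$
has a label $+c$ or $-c$ with $c\in\Lambda$, in such a way that
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $(A,B)$ and $(B,A)$ always have opposite labels;
\item if $(A,B)\preceq(A',B')$, then their labels are not opposite.
\end{enumerate}
Then $|\Lambda|\ge|X|$.
\end{lemma}

Intervals enter through the next observation. For intervals $I$ and $J$,
write $I<J$ if every point of $I$ is smaller than every point of $J$.

\begin{observation}\label{obs:side}
Let $I$ be an interval model of a poset, and let $x\le x'$ and $y\le y'$.
Then $I(x)<I(y)$ and $I(y')<I(x')$ cannot both hold.
\end{observation}

\begin{proof}
Take $\xi\in I(x)\cap I(x')$ and $\eta\in I(y)\cap I(y')$. The first
relation gives $\xi<\eta$ and the second gives $\eta<\xi$.
\end{proof}

\section{The Boxicity of Products of Rooted Trees}\label{sec:posets}

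\subsection{Adding a factor}

The three constructions in the next lemma are taken
from~\cite[Section~4]{CGS}. We repeat their short proofs.

\begin{lemma}\label{lem:factor}
Let $P$ be a poset and $T$ a rooted tree of height $e$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\boxi(T)\le1$;
\item $\boxi(P\times T)\le\boxi(P\times C_e)+1$;
\item $\boxi(P\times C_e)\le\boxi(P)+e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Give the root the interval $[0,1]$. Recursively, give the children of
each node pairwise disjoint nondegenerate subintervals of its interval.

(b) Two elements of $P\times T$ are comparable if and only if their images
are comparable under both of the order-preserving maps $(x,u)\mapsto u$ and
$(x,u)\mapsto(x,\depth u)$. Pull back the model in~(a) along the first map,
and an optimal family of models of $P\times C_e$ along the second.

(c) Pulling back an optimal family of models of $P$ separates $(x,i)$ from
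$(y,j)$ whenever $x$ and $y$ are incomparable. Up to symmetry, the remaining
incomparable pairs have $x<y$ and $i>j$. Let $\mu(x)$ be the number of
elements of $P$ below $x$. For $k\in[e]$, put $J_k(x,i)=[\mu(x),\infty)$ if
$i<k$, and $J_k(x,i)=(-\infty,\mu(x)]$ if $i\ge k$. Each $J_k$ is an interval
model because $\mu$ is increasing, and $J_i$ separates $(x,i)$ from $(y,j)$
when $x<y$ and $i>j$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
Let $T_1,\dots,T_r$ be rooted trees, let $f_1,\dots,f_r$ be positive
integers, and let $R\subseteq[r]$. Suppose that $h_3(T_i)\ge f_i-1$ for
$i\in R$, and that $T_i$ has height at least $f_i$ for $i\notin R$. Then
\[
 \boxi(T_1\times\dots\times T_r)\ge\sum_i f_i-\max_i f_i+|R|.
\]
\end{lemma}

\begin{proof}
Let $P=T_1\times\dots\times T_r$ and $M=\max_i f_i$. Let $I_1,\dots,I_d$ be
interval models of $P$ that together separate all incomparable pairs.

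In each $T_i$ choose a chain of $f_i-1$ non-root nodes, and a set $F_i$ of
non-root nodes strictly above the whole chain. Here $F_i$ consists of three
pairwise incomparable nodes if $i\in R$, and of one node otherwise. Give the
nodes of $F_i$ \emph{level} $1$, and give the nodes of the chain the levels
$2,\dots,f_i$ from the top downwards. Let $X$ be the disjoint union of the
sets of chosen nodes, so that
\[
 |X|=\sum_i f_i+2|R|.
\]
If $Y\subseteq X$ contains at most one node of each $F_i$, then each
$Y\cap T_i$ is a chain. In that case let $\pi(Y)\in P$ have as its $i$th
coordinate the largest node of $Y\cap T_i$, or the root if this set is empty.
The map $\pi$ is order-preserving.

Let $\Lambda$ be the disjoint union of $R$, $[M]$ and $[d]$. Given a signed
subset $(A,B)$ of $X$, let $\ell$ be the least level occurring in $A\cup B$,
and let $D$ be the set of all nodes of $X$ of level greater than $\ell$.
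Label $(A,B)$ by the first of the following rules that applies.
\begin{enumerate}[label=\textbf{Rule \arabic*.},leftmargin=*]
\item \emph{One of $A,B$ contains two nodes of some $F_i$.} Take the least
such $i\in R$. As $|F_i|=3$, only one of $A,B$ contains two nodes of $F_i$.
The label is $+i$ if it is $A$, and $-i$ if it is $B$.
\item \emph{Only one of $A,B$ contains a node of level $\ell\in[M]$.} The
label is $+\ell$ if it is $A$, and $-\ell$ if it is $B$.
\item \emph{Otherwise}, put $x=\pi(A\cup D)$ and $y=\pi(B\cup D)$, and take
the least $k\in[d]$ for which $I_k$ separates $x$ and $y$. The label is $+k$
if $I_k(x)<I_k(y)$, and $-k$ if $I_k(y)<I_k(x)$.
\end{enumerate}
Rule~3 makes sense. The elements $x$ and $y$ are defined because Rule~1 does
not apply and $D$ has no node of level $1$. Moreover, $A$ contains a node $u$
of level $\ell$, say in $T_i$. The set $B\cup D$ contains neither $u$ nor any
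node of smaller level, so it has no node $v\ge u$ of $T_i$. Hence $x_i\ge u$
while $y_i\not\ge u$, which gives $x\not\le y$. By symmetry $y\not\le x$, so
some $I_k$ separates $x$ and $y$.

Condition (T1) is clear. For (T2), suppose that $(A,B)\preceq(A',B')$ have
opposite labels. Both labels then come from the same rule, and by (T1) we may
assume that $(A,B)$ has the sign $+$. Under Rule~1, the disjoint sets $A$ and
$B'$ would each contain two nodes of the same $F_i$. Under Rule~2, the set
$A$ would contain a node of level $\ell$ while $A'\supseteq A$ would not.
Under Rule~3, use primes for the objects attached to $(A',B')$. Then
$\ell'\le\ell$, so $D\subseteq D'$, and hence $x\le x'$ and $y\le y'$. The
labels say that $I_k(x)<I_k(y)$ and $I_k(y')<I_k(x')$, against
Observation~\ref{obs:side}. All three cases are impossible.

Lemma~\ref{lem:tucker} now gives $|R|+M+d\ge\sum_i f_i+2|R|$.
\end{proof}

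\subsection{A chain times a tree with little branching}

We keep from~\cite[Section~4]{CGS} the idea of deleting the root and using
induction. One model $H$ now serves for every case.

\begin{lemma}\label{lem:thin}
Let $1\le q\le m$ and let $T$ be a rooted tree. Suppose that $m=q$ or that
$T$ has height at most $q$. Suppose also that each node of depth $q-1$ has at
most two children, and each deeper node has at most one. Then
$\boxi(T\times C_m)\le q$.
\end{lemma}

\begin{proof}
Put $L=m+1$. For $u\ne\rho$ and $i\in[m]$ define
\begin{alignat*}{2}
 H(\rho,0)&=\R, &\qquad H(\rho,i)&=[\,i-L,\ L-i\,],\\
 H(u,0)&=[\,L+\depth u,\ \infty), & H(u,i)&=[\,L-i,\ L+\depth u\,].
\end{alignat*}
The intervals in the first row are symmetric about $0$, and those in the
second row lie in $(0,\infty)$. Comparing endpoints shows that the disjoint
pairs are exactly the following, where $u,v\ne\rho$:
\begin{itemize}
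\item $H(\rho,i)$ and $H(v,j)$ with $i>j$;
\item $H(u,i)$ and $H(v,0)$ with $i>0$ and $\depth u<\depth v$.
\end{itemize}
No such pair is comparable, so $H$ is an interval model of $T\times C_m$. Up
to symmetry, an incomparable pair $(u,i),(v,j)$ is of one of three types:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $u$ and $v$ are incomparable;
\item $u<v$ and $i>j$, with $u\ne\rho$ and $j\ne0$;
\item $u<v$ and $i>j$, with $u=\rho$ or $j=0$.
\end{enumerate}
The model $H$ separates all pairs of type~(3). We use induction on $q$.

Let $q=1$. Type~(2) does not occur, because $m=1$ or $T$ has height at most
$1$. The set $T\setminus\{\rho\}$ consists of at most two chains, with no
comparabilities between them. If there are two, reflect $H(u,i)$ about $0$
for every $u$ in the second chain. This separates all pairs of type~(1).
Since the root intervals are symmetric, it does not affect whether $H(u,i)$
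meets $H(v,j)$ when $u$ and $v$ are comparable. So one model suffices.

Let $q\ge2$. The poset $Q=(T\setminus\{\rho\})\times[m]$ is a disjoint union
of posets isomorphic to $T'\times C_{m-1}$, where $T'$ runs over the subtrees
rooted at the children of $\rho$. Each $T'$ satisfies the hypotheses with
$q-1$ and $m-1$. Placing the resulting box representations far apart in
$\R^{q-1}$ gives $\boxi(Q)\le q-1$. Extend each of these $q-1$ models to
$T\times C_m$ by giving $(u,0)$ the interval of $(u,1)$ for $u\ne\rho$, and
giving every $(\rho,i)$ the interval $\R$. The extensions are interval
models, as $(u,i)\mapsto(u,\max\{i,1\})$ preserves order. They separate all
pairs of types~(1) and~(2). Adding $H$ completes the proof.
\end{proof}

\section{The Boxicity of Power Graphs of Nilpotent Groups}\label{sec:groups}

The trivial group satisfies Theorem~\ref{thm:main}(i). So let
$G=\prod_pS_p$ be a nontrivial nilpotent group, and put
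\[
 T_p=\C(S_p),\qquad E=\sum_pe_p,\qquad M=\max_pe_p.
\]

\subsection{From the Group to a Product of Trees}

The following reduction is standard; see~\cite[Sections~2 and~5]{CGS}.

\begin{lemma}\label{lem:reduction}
Each $T_p$ is a rooted tree of height $e_p$, and it is a chain exactly when
$S_p$ is cyclic. Moreover, $h_3(T_p)=h_3(S_p)$ and
$\boxi(\Pow(G))=\boxi\bigl(\prod_pT_p\bigr)$.
\end{lemma}

\begin{proof}
The subgroups of a cyclic group of order $p^k$ form a chain with $k+1$
members. So $T_p$ is a rooted tree in which a subgroup of order $p^k$ has
depth $k$. This gives the height and the value of $h_3$, and shows that $T_p$
is a chain if $S_p$ is cyclic. Conversely, if $T_p$ is a chain, then its top
member contains every element of $S_p$.

Giving each $g\in G$ the box of $\ang g$ turns a box representation of
$\Comp(\C(G))$ into one of $\Pow(G)$. Choosing one generator for each cyclic
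subgroup does the reverse. Finally, $U\mapsto(U\cap S_p)_p$ is an order
isomorphism from $\C(G)$ to $\prod_pT_p$, since a cyclic group is the product
of its Sylow subgroups and a direct product of cyclic groups of pairwise
coprime orders is cyclic.
\end{proof}

\subsection{The General Upper Bound and Cyclic Groups}

Let $s(G)$ be the number of noncyclic Sylow subgroups of $G$. Replace each of
the corresponding trees by a chain, using Lemma~\ref{lem:factor}(b). Then
remove all chains except a longest one, using Lemma~\ref{lem:factor}(c).
Since $\boxi(C_M)=0$, we obtain
\begin{equation}\label{eq:upper}
 \boxi(\Pow(G))\le E-M+s(G).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
For $G=\Z_n$, inequality~\eqref{eq:upper} gives the upper bound $E-M$.
Lemma~\ref{lem:lower} with $f_p=e_p$ and $R=\emptyset$ gives the same lower
bound.
\end{proof}

\subsection{Noncyclic Sylow Subgroups of Odd Order}

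The next lemma is proved in~\cite{CGS} from the classification of $p$-groups
with a cyclic maximal subgroup. That paper also points to a coset calculation
of Sambale and Wellmann~\cite{SW} as another route. All we need is the
familiar power calculation that underlies the classification.

\begin{lemma}\label{lem:odd}
If $p$ is odd and $S$ is a noncyclic $p$-group of exponent $p^e$, then
$h_3(S)\ge e-1$.
\end{lemma}

\begin{proof}
Take $x$ of order $p^e$ and put $U=\ang{x^p}$. As $\ang x$ is properly
contained in its normaliser, some $y\notin\ang x$ normalises $\ang x$ and has
$y^p\in\ang x$. In fact $y^p\in U$, for otherwise $y$ would have order
$p^{e+1}$.

Write $yxy^{-1}=x^\alpha$. Since $y^p$ commutes with $x$, we have
$\alpha\equiv\alpha^p\equiv1\pmod p$, say $\alpha=1+cp$. As $p$ is odd,
\[
 \sigma:=1+\alpha+\dots+\alpha^{p-1}\equiv p+cp\binom p2\equiv p\pmod{p^2}.
\]
So $x^\sigma$ generates $U$. By~\eqref{eq:power},
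$(x^iy)^p=x^{i\sigma}y^p$, and we can choose $i$ so that $z=x^iy$ satisfies
$z^p=1$. The same calculation, with $z$ or $z^{-1}$ in place of $y$, shows
that each of $(xz)^p$ and $(xz^{-1})^p$ generates $U$.

Thus $\ang x$, $\ang{xz}$ and $\ang{xz^{-1}}$ all contain $U$, which has
order $p^{e-1}$. Any two of $x,xz,xz^{-1}$ generate $\ang{x,z}$, because $z$
has odd order. This group is noncyclic, as it is larger than $\ang x$ and $x$
has maximum order. So the three subgroups are pairwise incomparable.
\end{proof}

Apply Lemma~\ref{lem:lower} with $f_p=e_p$, taking for $R$ the set of odd $p$
with $S_p$ noncyclic. Lemma~\ref{lem:odd} supplies the hypothesis, and we get
\begin{equation}\label{eq:lower}
 \boxi(\Pow(G))\ge E-M+t(G).
\end{equation}

\subsection{A Noncyclic Sylow \texorpdfstring{$2$}{2}-subgroup}

The case distinction in the next proof is the one made
in~\cite[Section~5]{CGS}. Multiplying two squares takes the place of the
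commutator and parity analysis given there.

\begin{lemma}\label{lem:even}
Let $S$ be a $2$-group. If a node of $\C(S)$ of depth $k\ge1$ has two
children, then $h_3(S)\ge k-1$.
\end{lemma}

\begin{proof}
Let $\ang x$ and $\ang y$ be distinct children of a node $U$ of depth $k$.
Both $x^2$ and $y^2$ generate $U\ne1$, so after replacing $y$ by an odd power
we may assume that $x^2=y^2$. The conjugate $y\ang xy^{-1}$ is a child of $U$
other than $\ang y$. If it also differs from $\ang x$, then $U$ has three
children and we are done.

Otherwise $yxy^{-1}=x^\alpha$ for some $\alpha$, and~\eqref{eq:power} gives
\[
 (xy)^2=x^{3+\alpha},\qquad (x^{-1}y)^2=x^{1-\alpha}.
\]
The product of these two squares is $x^4$. Since the subgroups of $\ang x$
form a chain, $x^4\in\ang{z^2}$ for some $z\in\{xy,x^{-1}y\}$. So $\ang x$,
$\ang y$ and $\ang z$ all contain $\ang{x^4}$, which has order $2^{k-1}$. Any
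two of $x,y,z$ generate $\ang{x,y}$. This group is noncyclic, as it has two
distinct subgroups of the same order. So the three subgroups are pairwise
incomparable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The exponent of $G$ is $n=\prod_pp^{e_p}$, so $\boxi(\Pow(\Z_n))=E-M$ by
Theorem~\ref{thm:cyclic}.

(i) Here $s(G)=t(G)$, so the bounds~\eqref{eq:upper} and~\eqref{eq:lower}
agree.

(ii) Here $s(G)=t(G)+1$. Put $E'=\sum_{p\ne2}e_p$. As $M=\max\{a,m\}=a+m-q$,
we have
\[
 E-M=q+E'-m.
\]
Suppose that $h_3(S_2)\ge q-1$. Apply Lemma~\ref{lem:lower} with $f_2=q$,
with $f_p=e_p$ for odd $p$, and with $R$ the set of all $p$ for which $S_p$
is noncyclic. It gives the lower bound $q+E'-m+t(G)+1$, which
matches~\eqref{eq:upper}.

Suppose instead that $h_3(S_2)\le q-2$. Then no node of $T_2$ of depth $q-1$
has three children. By Lemma~\ref{lem:even}, no node of depth at least $q$
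has two children. Also $q\le m$, and $q$ equals either $m$ or the height $a$
of $T_2$. So $\boxi(T_2\times C_m)\le q$ by Lemma~\ref{lem:thin}.
Parts~(b) and~(c) of Lemma~\ref{lem:factor} now give
\[
 \boxi(\Pow(G))
 \le\boxi\Bigl(T_2\times\prod_{p\ne2}C_{e_p}\Bigr)+t(G)
 \le q+(E'-m)+t(G),
\]
which matches~\eqref{eq:lower}.

(iii) The rooted tree $\C(G)$ is not a chain, so its boxicity is at least
$1$. It is at most $1$ by Lemma~\ref{lem:factor}(a).
\end{proof}

\noindent\textbf{Declaration of AI use:} This paper was written by an AI
system.

\appendix

\section{Proof of Lemma~\ref{lem:tucker}}\label{app:tucker}

This is Ky Fan's parity argument~\cite{Fan}, written for signed subsets.

\begin{proof}
We may assume that $X=[N]$ with $N\ge1$. Order $\Lambda$ linearly, and call
$c$ the \emph{name} of the labels $\pm c$. A chain of signed subsets is
\emph{alternating} if its labels have distinct names and, when listed in
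order of name, alternate in sign. It is \emph{positive} if moreover the first
sign is $+$.

A \emph{$k$-flag} is a chain $z_1\prec\dots\prec z_k$ of signed subsets of
$[k]$, so that $z_i$ involves exactly $i$ elements. It is \emph{upper} if $k$
belongs to the first set of $z_k$. Let $a_k$ be the number of positive
$k$-flags. Swapping the two sets in every member reverses all signs, by (T1),
and exchanges upper and non-upper flags. Hence $a_k$ is also the number of
alternating upper $k$-flags. In particular, $a_1=1$.

For $2\le k\le N$, count the pairs $(\phi,\tau)$ in which $\phi$ is an upper
$k$-flag and $\tau$ is a positive chain obtained by deleting one member of
$\phi$.

First fix $\phi$, and list its members in order of name. By (T2), members
with equal names have equal signs. If $\phi$ is alternating, then exactly one
deletion works, at one of the two ends of the list. If $\phi$ is not
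alternating and some deletion works, then the list has exactly one pair of
consecutive equal signs, and the deletions that work are those of the two
members of this pair. So the count is congruent to $a_k$ modulo $2$.

Now fix $\tau$. A $(k-1)$-flag extends to exactly one upper $k$-flag. Every
other $\tau$ that occurs extends to exactly two. Indeed, if the missing
member is $z_i$ with $i<k$, then the two elements by which $z_{i+1}$ exceeds
$z_{i-1}$ can be added in either order, where $z_0=(\emptyset,\emptyset)$. If
it is $z_k$, then the element of $[k]$ absent from $z_{k-1}$ is not $k$, and
can be put into either set. So the count is congruent to $a_{k-1}$ modulo $2$.

It follows that $a_N$ is odd. Thus an alternating $N$-flag exists, and its
labels have $N$ distinct names.
\end{proof}

\end{document}
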